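# The cohomology of BSol(q) from a relative difference class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Grbić's theorem describing the mod 2 cohomology of the Benson–Solomon spaces $B\mathrm{Sol}(q)$: the ring, the Steenrod action and the Bockstein spectral sequence. All three are read off from one map, the pullback of $1\times a-a\times1$ as a relative cohomology class. We also correct two points in the original statement of the Bocksteins.

## 1. Introduction

Cohomology has coefficients in $\mathbb F_2$ unless others are shown. We write $\mathbb Z_2$ for the 2-adic integers, $\nu$ for the 2-adic valuation, and a bar for reduction mod 2. The Bockstein spectral sequence is $(B_r,\beta_r)$, with $\beta_1=Sq^1$. Its differentials are derivations.

Let $X=B\mathrm{DI}(4)$, let $q$ be an odd prime power, and let $\psi\colon X\to X$ be the unstable Adams operation of degree $q$, taken to be a based map. We use only two facts about these objects.

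**(X1)** (Dwyer–Wilkerson [DW]; the table is also in [Ka, §5].) The space $X$ is simply connected, and $A=H^*(X)$ is the Dickson algebra $\mathbb F_2[u_8,u_{12},u_{14},u_{15}]$, with
$$
\begin{array}{c|cccc}
 &u_8&u_{12}&u_{14}&u_{15}\\ \hline
Sq^1&0&0&u_{15}&0\\
Sq^2&0&u_{14}&0&0\\
Sq^4&u_{12}&0&0&0\\
Sq^8&u_8^2&u_8u_{12}&u_8u_{14}&u_8u_{15}
\end{array}
$$

**(X2)** (Notbohm [N].) The map $\psi^*$ is multiplication by $q^n$ on $H^{2n}(X;\mathbb Z_2)\otimes\mathbb Q$.

Benson [B] defined $B\mathrm{Sol}(q)$ as the homotopy pullback of the diagonal along $(1,\psi)\colon X\to X\times X$. Explicitly, it is
$$Y=\{\gamma\in X^{I}:\gamma(1)=\psi(\gamma(0))\},\qquad I=[0,1].$$
Levi and Oliver [LO] identified it with the classifying space of an exotic 2-local finite group. The map $p\colon Y\to X$, $\gamma\mapsto\gamma(0)$, is a fibration with fibre $\Omega X$. It makes $H^*(Y)$ an $A$-algebra.

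**Theorem.** *Let $k=\nu(q^2-1)$, so that $k\ge3$.*

**(a)** *$H^*(Y)$ is the quotient of the polynomial ring $A[y_7,y_{11},y_{13}]$ by the relations*
$$
y_{11}^2=u_8y_7^2+u_{15}y_7,\qquad
y_{13}^2=u_{12}y_7^2+u_{15}y_{11},\qquad
y_7^4=u_{14}y_7^2+u_{15}y_{13}.
$$

**(b)** *The Steenrod action is given by (X1) and*
$$
\begin{array}{c|ccc}
 &y_7&y_{11}&y_{13}\\ \hline
Sq^1&0&0&y_7^2\\
Sq^2&0&y_{13}&0\\
Sq^4&y_{11}&0&0\\
Sq^8&0&u_8y_{11}+u_{12}y_7&u_8y_{13}+u_{14}y_7
\end{array}
$$

**(c)** *Put $z=(y_7^2+u_{14})y_{13}$. Then*
$$B_2=\dots=B_{k-1}=\mathbb F_2[u_8,u_{12},u_{14}^2]\otimes\Lambda[y_7,y_{11},z].$$
*The polynomial generators are permanent cycles, and*
$$\beta_{k-1}z=u_{14}^2,\qquad \beta_ky_{11}=u_{12},\qquad \beta_{k+1}y_7=u_8.$$
*Consequently*
$$B_k=\mathbb F_2[u_8,u_{12}]\otimes\Lambda[y_7,y_{11}],\qquad B_{k+1}=\mathbb F_2[u_8]\otimes\Lambda[y_7],\qquad B_{k+2}=\mathbb F_2.$$

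### Relation to the original statement

This is [G, Theorem 1.1], with two necessary corrections.

1. The exterior generator of degree 27 is written $y_7^2y_{13}$ in [G]. That class is not a cycle, because $Sq^1(y_7^2y_{13})=y_7^4\neq0$. It must be read as the leading term of $z$. The formula of [G] then reads $\beta_{k-1}(z+\epsilon u_8^2y_{11})=u_{14}^2$, and by (c) it holds for both values of $\epsilon$.

2. The formula $\beta_k(y_7u_8u_{12})=u_8^2u_{12}$ in [G] is false. The derivation $\beta_k$ kills all three factors on the left, while the right side is nonzero in $B_k$. By (c), the correct formula is $\beta_k(u_8^2y_{11})=u_8^2u_{12}$.

The statement in [G] lists nine entries of the two Steenrod tables and says that the axioms determine the others. Our proof gives the full tables directly. We verify that additional assertion in §5.

### Previous proofs

Benson [B] found the $A$-module structure. Grbić [G] reduced the ring structure to one unknown coefficient. She determined it using Lannes' theory and the conjugacy classes of rank four elementary abelian subgroups from [LO]. She obtained the Bocksteins by comparing 2-adic Serre spectral sequences in which both base and fibre have torsion.

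The simplest earlier proof of (a) and (b) known to me is Kaji's [Ka, §5]. It uses Kishimoto and Kono's extension [KK] of Kuribayashi's module derivation [Ku]. One forms the mapping torus $T$ of $\psi$ and defines a twisted suspension through a map from $Y$ to the free loop space of $T$. One must then construct a section of $H^*(T)\to A$ that respects products and all Steenrod squares. Kaji does so using the mod 2 and mod 4 Wang sequences and seven calculations with Adem relations. His proof does not treat (c). Grodal and Lahtinen [GL, §8] place the resulting comparison of $Y$ with the free loop space of $X$ in the framework of string topology.

### What is new

We keep the idea, due to [Ku] and [KK], of a derivation that commutes with Steenrod squares. Our derivation takes values in the *relative* cohomology of $p$. There it is defined without choices, on every class and with any coefficients. This simplifies both halves of the theorem.

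- For (a) and (b), there is no mapping torus, no section to construct and verify, and no comparison with a free loop space. No information on subgroups is used.
- For (c), the same map with 2-adic coefficients replaces the Serre spectral sequence calculations. Two Bocksteins are immediate. The third follows by applying the map to a Pontryagin square, which also produces the correct cycle $z$.

Besides standard properties of cohomology operations, we use the Leray–Hirsch theorem and the following classical fact.

**(L)** *If $X$ is simply connected and $H^*(X)$ is a finitely generated polynomial algebra, then the square-free monomials in the cohomology suspensions of its generators form a basis of $H^*(\Omega X)$.*

Indeed, the Eilenberg–Moore $E_2$-term is the exterior algebra on the permanent cycles that represent these suspensions; see [S].

## 2. The difference map

For a map $E\to B$, let $H^*(B,E;R)$ be the cohomology of its mapping cylinder relative to $E$. Here $R$ is $\mathbb F_2$, $\mathbb Z/4$ or $\mathbb Z_2$. There is an exact sequence
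$$H^{n-1}(X;R)\xrightarrow{p^*}H^{n-1}(Y;R)\xrightarrow{\ \delta\ }H^n(X,Y;R)\xrightarrow{\ j\ }H^n(X;R).$$
Mod 2, the map $\delta$ is $A$-linear and commutes with Steenrod squares. Write $A^n$ for the degree $n$ part of $A$. Since $A^n=0$ in the following degrees,
$$\delta\text{ is injective on }H^n(Y)\text{ for }n=7,9,11,17,19,21.\tag{1}$$

The fibration $p$ is the pullback of the endpoint fibration $X^I\to X\times X$ along $(1,\psi)$. This gives a map of pairs
$$\phi\colon(X,Y)\to(X\times X,X^I).$$
The endpoint fibration is equivalent to the diagonal $\Delta$, and $\Delta^*$ is surjective. Therefore
$$H^*(X\times X,X^I;R)=\ker\Delta^*\subset H^*(X\times X;R).\tag{2}$$
For $a\in H^n(X;R)$, put $a_1=a\times1$ and $a_2=1\times a$. Then $a_2-a_1\in\ker\Delta^*$, and we define
$$Da=\phi^*(a_2-a_1)\in H^n(X,Y;R).$$

**Lemma 1.** *The map $D$ is additive and commutes with coefficient reduction and with Steenrod squares. It satisfies*
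$$jDa=\psi^*a-a,\qquad D(ab)=Da\cdot\psi^*b+a\cdot Db.$$
*If $\deg a\ge2$ and $Da=\delta y$, then $y$ restricts on $\Omega X$ to the cohomology suspension of $a$.*

*Proof.* By (2), identities between relative classes can be checked in $H^*(X\times X;R)$ and then pulled back. This gives the first assertion and the formula for $jD$. The product formula comes from
$$a_2b_2-a_1b_1=(a_2-a_1)b_2+a_1(b_2-b_1).$$
The restriction of $\phi$ to $(*,\Omega X)$ factors through $(\{*\}\times X,PX)$, where $PX$ is the based path space. On this pair $a_2-a_1$ restricts to $a$. The image of $a$ in $H^n(*,\Omega X;R)\cong H^{n-1}(\Omega X;R)$ is its suspension, by definition. ∎

**Lemma 2.** *Let $a\in H^n(X;\mathbb Z_2)$ and $e\in H^n(X,Y;\mathbb Z_2)$ satisfy $je=ma$, where $m$ is a nonzero integer and $\nu(m)=r\ge1$. Then $\bar e=\delta y$ for a class $y$ that survives to $B_r$ and satisfies $\beta_ry=p^*\bar a$.*

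*Proof.* Represent $a$ and $e$ by cocycles $\alpha$ and $\varepsilon$ on the mapping cylinder, with $\varepsilon|_Y=0$. Write $\varepsilon-m\alpha=d\eta$. Mod 2 we have $d\eta=\varepsilon$, so $\eta|_Y$ represents a class $y$ with $\delta y=\bar e$. On $Y$ we have $d\eta=-m\alpha$, which says that $\beta_ry=p^*\bar a$. ∎

**Lemma 3.** *For $n=8,12,28$, the group $H^n(X;\mathbb Z_2)$ is torsion-free and surjects onto $H^n(X;\mathbb Z/4)$ and onto $A^n$. The map $\psi^*$ acts on it by $q^{n/2}$. Moreover, $\psi^*$ is the identity on $A$.*

*Proof.* We have $A^7=A^9=A^{11}=A^{13}=0$, $A^{27}=\langle u_{12}u_{15}\rangle$ and $A^{29}=\langle u_{14}u_{15}\rangle$. So for these $n$, the space $A^{n-1}$ lies in the image of $Sq^1$, and $Sq^1$ is injective on $A^{n+1}$.

The first fact shows that the integral Bockstein $A^{n-1}\to H^n(X;\mathbb Z_2)$ vanishes, so its target is torsion-free. The second shows that $H^{n+1}(X;\mathbb Z_2)/2=0$. The module $H^{n+1}(X;\mathbb Z_2)$ is finitely generated, because $A$ is of finite type, so it is zero. This gives the surjections.

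The action of $\psi^*$ on $H^n(X;\mathbb Z_2)$ now follows from (X2). In particular $\psi^*$ fixes $u_8$, which generates $A$ as an algebra over the Steenrod algebra. ∎

## 3. Proof of (a) and (b)

**Generators.** We have $jDu_8=0$, so by (1) there is a unique class $y_7$ with $\delta y_7=Du_8$. Put
$$y_{11}=Sq^4y_7,\qquad y_{13}=Sq^2y_{11}.$$
Since $Sq^1Sq^2Sq^4=Sq^7$, we have $Sq^1y_{13}=y_7^2$. Lemma 1 gives
$$Du_8=\delta y_7,\qquad Du_{12}=\delta y_{11},\qquad Du_{14}=\delta y_{13},\qquad Du_{15}=\delta(y_7^2).$$
Thus $y_7,y_{11},y_{13},y_7^2$ restrict on the fibre to the suspensions of the four generators of $A$. By (L) and the Leray–Hirsch theorem, $H^*(Y)$ is a free $A$-module with basis
$$y_7^{\,i}\,y_{11}^{\,s}\,y_{13}^{\,t},\qquad 0\le i\le3,\quad 0\le s,t\le1.\tag{3}$$

**Two Bocksteins.** Let $a$ be a 2-adic lift of $u_8$ or of $u_{12}$. By Lemma 3, $jDa$ is $(q^4-1)a$ or $(q^6-1)a$, respectively. These coefficients have valuations $k+1$ and $k$. Apply Lemma 2 with $e=Da$. By (1), the classes it provides are $y_7$ and $y_{11}$. Hence these survive to $B_{k+1}$ and $B_k$, respectively, and
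$$\beta_{k+1}y_7=u_8,\qquad\beta_ky_{11}=u_{12}.\tag{4}$$
In particular, $Sq^1y_7=Sq^1y_{11}=0$.

**Steenrod squares.** Apply the derivation $D$ to the table in (X1) and cancel $\delta$ using (1). This gives $Sq^2y_7=0$, $Sq^4y_{13}=0$ and
$$Sq^8y_{11}=u_8y_{11}+u_{12}y_7,\qquad Sq^8y_{13}=u_8y_{13}+u_{14}y_7.\tag{5}$$
The three remaining entries vanish. We have $Sq^8y_7=0$ by instability, and the Adem relations give
$$Sq^4y_{11}=(Sq^7Sq^1+Sq^6Sq^2)y_7=0,\qquad Sq^2y_{13}=Sq^3Sq^1y_{11}=0.$$
This proves (b).

**Relations.** Since $Sq^{11}=Sq^1Sq^2Sq^8$, equation (5) gives
$$y_{11}^2=Sq^1Sq^2(u_8y_{11}+u_{12}y_7)=u_8y_7^2+u_{15}y_7.$$
As in [G], we now apply $Sq^4$ and then $Sq^2$. Both $y_7^2$ and $u_{15}$ are killed by $Sq^1,\dots,Sq^4$, so we obtain
$$y_{13}^2=u_{12}y_7^2+u_{15}y_{11},\qquad y_7^4=u_{14}y_7^2+u_{15}y_{13}.$$

Each relation replaces its left side by terms whose $y$-part has smaller cohomological degree. Hence the monomials (3) span the $A$-algebra presented in (a). They map to a basis of $H^*(Y)$, so that algebra is isomorphic to $H^*(Y)$. This proves (a). ∎

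## 4. Proof of (c)

### The second page

The third relation in (a) says exactly that $Sq^1z=0$. Replacing $y_7^2y_{13}$ by $z$ in (3) gives a tensor decomposition of $Sq^1$-complexes
$$H^*(Y)=A\otimes\langle1,y_7,y_{11},y_7y_{11}\rangle\otimes\langle1,z,y_{13},y_7^2\rangle.$$
On $A$ the differential is $u_{15}\,\partial/\partial u_{14}$, with homology $\mathbb F_2[u_8,u_{12},u_{14}^2]$. On the second factor it is zero. On the third it sends $y_{13}$ to $y_7^2$ and kills the other basis elements. The square of a class $x$ of odd degree is the boundary $Sq^1Sq^{\deg x-1}x$. Therefore
$$B_2=\mathbb F_2[u_8,u_{12},u_{14}^2]\otimes\Lambda[y_7,y_{11},z].$$
The polynomial generators have 2-adic lifts by Lemma 3, so they are permanent cycles. In view of (4), only the differential on $z$ remains to be found.

### The Pontryagin square

Let $\iota$ be the coefficient map induced by $\mathbb Z/2\hookrightarrow\mathbb Z/4$. For a pair $(K,L)$, the Pontryagin square is a natural operation
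$$P\colon H^{2n}(K,L)\to H^{4n}(K,L;\mathbb Z/4).$$
If an integral cochain $w$ represents $x$ mod 2, then $w\cup w+w\cup_1dw$ represents $Px$. We use three classical properties (see [W], [T], [BT]):
$$\overline{Px}=x^2,\qquad P(x+x')=Px+Px'+\iota(xx'),\tag{6}$$
$$P(\delta y)=\iota\,\delta(y\,Sq^1y)\qquad\text{for }y\in H^{2n-1}(L).\tag{7}$$

Formula (7) is the less familiar one, so here is a check. Choose integral cochains $c,b$ on $K$ such that $c|_L$ represents $y$ mod 2 and $dc=2b$ on $L$. Then $b|_L$ represents $Sq^1y$, and $w=dc-2b$ represents $\delta y$. The coboundary formula for $\cup_1$ gives, mod 4,
$$
\begin{aligned}
w\cup w+w\cup_1dw&\equiv dc\cup dc+2\,(dc\cup b+b\cup dc+dc\cup_1db)\\
&\equiv d\,(c\cup dc+2\,dc\cup_1b).
\end{aligned}
$$
On $L$, the cochain in the last bracket is $2\,c\cup b$ mod 4. This is (7).

### The differential on z

Write $u=u_{14}$. By Lemma 3, choose $a\in H^{28}(X;\mathbb Z_2)$ that reduces to $Pu$ mod 4. Then $\bar a=u^2$. In $X\times X$, with $v=1\times u-u\times1$, formula (6) gives
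$$1\times Pu-Pu\times1=Pv+\iota\big((u\times1)\,v\big).$$
By (2), this is an identity of relative classes. Pull it back by $\phi$, and use $Du=\delta y_{13}$ and (7):
$$D(Pu)=P(\delta y_{13})+\iota(u\,\delta y_{13})=\iota\,\delta(y_{13}y_7^2+u_{14}y_{13})=\iota\,\delta z.\tag{8}$$

The left side of (8) is $Da$ mod 4, and the right side vanishes mod 2. Hence $Da=2e$ for some $e\in H^{28}(X,Y;\mathbb Z_2)$, and (8) reads $\iota\bar e=\iota\,\delta z$. The kernel of $\iota$ is the image of $Sq^1$, which consists of reductions of 2-adic classes killed by 2. After adding such a class to $e$, we have
$$Da=2e,\qquad\bar e=\delta z.$$
Now $2je=(q^{14}-1)a$ in the torsion-free group $H^{28}(X;\mathbb Z_2)$. Thus
$$je=\frac{q^{14}-1}{2}\,a,\qquad\text{where}\quad\nu\Big(\frac{q^{14}-1}{2}\Big)=k-1.$$
Lemma 2 gives a class $z'$ with $\delta z'=\delta z$ that survives to $B_{k-1}$ and satisfies $\beta_{k-1}z'=u_{14}^2$. The difference $z-z'$ lies in $p^*A^{27}$, which is contained in the image of $Sq^1$. So $z=z'$ in $B_2$, and
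$$\beta_{k-1}z=u_{14}^2.$$

We now know the differentials on all generators. By the Leibniz rule, $\beta_r=0$ for $2\le r<k-1$. The differentials $\beta_{k-1},\beta_k,\beta_{k+1}$ then cancel, in turn, the tensor factors
$$\mathbb F_2[u_{14}^2]\otimes\Lambda[z],\qquad\mathbb F_2[u_{12}]\otimes\Lambda[y_{11}],\qquad\mathbb F_2[u_8]\otimes\Lambda[y_7].$$
This proves (c) and completes the proof of the theorem. ∎

## 5. The short list of Steenrod operations

The nine values listed in [G] are
$$Sq^4u_8=u_{12},\quad Sq^1u_{12}=0,\quad Sq^2u_{12}=u_{14},\quad Sq^1u_{14}=u_{15},$$
$$Sq^1y_7=0,\quad Sq^4y_7=y_{11},\quad Sq^1y_{11}=0,\quad Sq^2y_{11}=y_{13},\quad Sq^1y_{13}=y_7^2.$$
We check that these values and the Steenrod axioms determine the action on the ring $H$ of (a). This is not used above.

Let $x$ be $u_8$ or $y_7$, and write $x_b=Sq^bx$. The list and $H^9=H^{10}=0$ give $x_1=x_2=x_3=0$. The Adem relations therefore reduce to
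$$Sq^ax_b=\binom{b-1}{a}x_{a+b}\qquad(a\le4\le b).$$
So the list prescribes $x_4,\dots,x_7$, and instability prescribes $x_b$ for $b\ge8$. Every ring generator has the form $x$, $x_4$, $x_6$ or $x_7$. Hence $Sq^1$, $Sq^2$ and $Sq^4$ are determined.

The Adem relations also give
$$Sq^8x_6=Sq^{10}x_4=Sq^2Sq^8x_4,\qquad Sq^8x_7=Sq^{11}x_4=Sq^3Sq^8x_4.$$
It remains to determine $Sq^8x_4$. We have
$$Sq^3Sq^8y_{11}=y_{11}^2,\qquad Sq^4Sq^8u_{12}=u_{12}^2+Sq^{10}Sq^6u_8=u_{12}^2,$$
where the last step uses $Sq^{10}Sq^6=Sq^{11}Sq^5$. These equations determine $Sq^8y_{11}$ and $Sq^8u_{12}$, for the following reasons.

- $Sq^3$ sends the basis $u_8y_{11},\,u_{12}y_7$ of $H^{19}$ to the independent classes $u_8y_7^2,\,u_{15}y_7$.
- $Sq^4$ sends the basis $u_8u_{12},\,y_7y_{13}$ of $H^{20}$ to the independent classes $u_{12}^2,\,y_{11}y_{13}$.

Finally, $Sq^{2^i}$ vanishes on the generators for $i\ge4$, by instability. The whole action is therefore determined.
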